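\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\loc}{\mathrm{loc}}

\title[Traces to thick sets: a short proof]{A short proof of the trace theorems for Besov and Lizorkin--Triebel spaces on thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E\subset\R^n$ be closed and $d$-thick, and let $p\ge1$, $q>0$ and $\frac{n-d}{p}<s<1$. Chikalov recently described the traces of $B^s_{p,q}(\R^n)$ and $F^s_{p,q}(\R^n)$ to $E$. We give a short proof of his theorems in the whole range of parameters. It uses no Whitney decomposition, and its trace estimate rests on one covering inequality, valid for all $p$ and $q$. As a complement, we show that a bounded linear extension operator exists also in the Lizorkin--Triebel cases $p=1$ and $q<1$, which had been left open.
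\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic question about a space of functions on $\R^n$ is how to recognize the restrictions of its elements to a given closed set. For Besov and Lizorkin--Triebel spaces of smoothness less than one, and for $d$-thick sets, this question was recently answered by Chikalov \cite{Ch}. Here we give a short proof of his two theorems.

We begin with the setting. Let $|x|$ be the $\ell_\infty$-norm of $x\in\R^n$. Put $Q(x,r):=\{y:|y-x|\le r\}$, $Q_k(x):=Q(x,2^{-k})$ and $cQ_k(x):=Q(x,c2^{-k})$. Fix $d\in[0,n]$ and set $\theta:=n-d$. Let $E\subset\R^n$ be a nonempty closed \emph{$d$-thick} set: the Hausdorff content $\mathcal H^d_\infty(E\cap Q(x,r))$ is at least a fixed multiple of $r^d$ for $x\in E$ and $0<r\le1$. By \cite[Theorem~1.3]{Ty}, $E$ carries a \emph{strongly $d$-regular sequence of measures}. This means a sequence $\{\fm_k\}_{k\ge0}$ of locally finite Borel regular measures with support $E$ such that, for all $k,j\ge0$:
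\begin{itemize}
\item[(M1)] $\fm_k(Q(x,r))\le C_1r^d$ for $x\in\R^n$ and $0<r\le2^{-k}$;
\item[(M2)] $\fm_k(Q(x,r))\ge C_2r^d$ for $x\in E$ and $2^{-k}\le r\le1$;
\item[(M3)] $\fm_k=\gamma_k\fm_0$ with $\gamma_k\in L_\infty(\fm_0)$, and $C_3^{-1}2^{-j\theta}\gamma_{k+j}\le\gamma_k\le C_3\gamma_{k+j}$ holds $\fm_0$-a.e.;
\item[(M4)] if $G\subset E$ is Borel, then $\limsup_{k\to\infty}\fm_k(G\cap Q_k(x))/\fm_k(Q_k(x))>0$ for $\fm_0$-a.e.\ $x\in G$.
\end{itemize}
We fix an arbitrary sequence of this kind. We also fix $A\in\{B,F\}$ and parameters
\begin{equation}\label{par}
p\in[1,\infty],\qquad q\in(0,\infty],\qquad \theta/p<s<1,\qquad\text{with }p<\infty\text{ if }A=F.
\end{equation}
As in \cite{Ch}, the space $A^s_{p,q}=A^s_{p,q}(\R^n)$ is defined by fractional Haj\l asz gradients; see Section~\ref{s.spaces}. For $f\in A^s_{p,q}$ the limit
\[
\Tr f(x):=\lim_{r\to0}\fint_{Q(x,r)}f(y)\,dy
\]
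exists for $\fm_0$-a.e.\ $x\in E$ (Lemma~\ref{l.trace}). Its $\fm_0$-equivalence class is the \emph{trace} of $f$. The \emph{trace space} $A^s_{p,q}|_E^{\fm_0}$ is the range of $\Tr$, with the quotient quasi-norm. An \emph{extension operator} is a right inverse of $\Tr$.

\medskip\noindent\textbf{Previously known results.}
For traces to Ahlfors--David regular sets, see Jonsson and Wallin \cite{JW} and Saksman and Soto \cite{SS}. Sets satisfying a measure density condition were treated by Shvartsman \cite{Sh} and by Heikkinen, Ihnatsyeva and Tuominen \cite{HIT}. Thick sets were introduced by Rychkov \cite{Ry}. Vodop'yanov and Tyulenev \cite{VT} and Tyulenev \cite{Ty} developed regular sequences of measures to describe traces of $W^1_p$ to such sets.

Theorems~\ref{t.B} and~\ref{t.F} below are the main results of \cite{Ch}, and we know of no other proof of them. That proof uses a Whitney extension, whose gradient is estimated in five geometric configurations. The direct estimate is proved separately for $A=B$, for $A=F$ with $q\ge p$, and for $A=F$ with $q<p$. The last case needs bounds for two auxiliary maximal operators, obtained from a weak-type inequality and from Whitney decompositions of level sets.

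\medskip\noindent\textbf{Main results.}
Let $\sigma\in(0,\infty)$ and $\phi\in L^{\loc}_\sigma(\fm_0)$; by (M3), this space is the same for all $\fm_k$. For $k\ge0$ and $x\in\R^n$ put
\[
\Phi_k(x):=\inf_{b\in\R}\Bigl(\fint_{2Q_k(x)}|\phi-b|^\sigma\,d\fm_k\Bigr)^{1/\sigma}\quad\text{if }Q_k(x)\cap E\ne\emptyset,
\]
and $\Phi_k(x):=0$ otherwise. In the notation of \cite{Ch}, this is $\widetilde{\mathcal E}_{\fm_k,\sigma}(\phi,Q_k(x))$. Define
\begin{align*}
\|\phi\|_{\mathfrak B^{s-\theta/p}_{p,q,\sigma}(E)}&:=\|\phi\|_{L_p(\fm_0)}+\|\{2^{ks}\Phi_k\}_{k\ge0}\|_{\ell_q(L_p(\R^n))},\\
\|\phi\|_{\mathfrak F^{s-\theta/p}_{p,q,\sigma}(E)}&:=\|\phi\|_{L_p(\fm_0)}+\|\{2^{ks}\Phi_k\}_{k\ge0}\|_{L_p(\R^n,\ell_q)}.
\end{align*}

\begin{Th}\label{t.B}
Assume \eqref{par} with $A=B$, and let $\sigma\le p$. A function $\phi\in L_\sigma^{\loc}(\fm_0)$ lies in $B^s_{p,q}|_E^{\fm_0}$ if and only if $\|\phi\|_{\mathfrak B^{s-\theta/p}_{p,q,\sigma}(E)}<\infty$, and this quantity is equivalent to the quotient quasi-norm. There is a bounded linear extension operator $B^s_{p,q}|_E^{\fm_0}\to B^s_{p,q}$.
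\end{Th}

\begin{Th}\label{t.F}
Assume \eqref{par} with $A=F$, and let $\sigma<p$ and $\sigma\le q$. A function $\phi\in L_\sigma^{\loc}(\fm_0)$ lies in $F^s_{p,q}|_E^{\fm_0}$ if and only if $\|\phi\|_{\mathfrak F^{s-\theta/p}_{p,q,\sigma}(E)}<\infty$, and this quantity is equivalent to the quotient quasi-norm. There is a bounded extension operator $F^s_{p,q}|_E^{\fm_0}\to F^s_{p,q}$, which can be taken linear if $p>1$ and $q\ge1$.
\end{Th}

Whether a linear operator exists when $p=1$ or $q<1$ is left open in \cite{Ch}. A short additional argument settles this.

\begin{Th}\label{t.lin}
Under \eqref{par} with $A=F$, there is always a bounded linear extension operator $F^s_{p,q}|_E^{\fm_0}\to F^s_{p,q}$.
\end{Th}

The proof of Theorems~\ref{t.B} and~\ref{t.F} has three ingredients.

(1) The Haj\l asz inequality on a cube says that $f$ is \emph{pointwise} close to a constant there. This is just Helly's theorem on the line. It leads to one trace lemma, which serves both directions.

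(2) The extension is a telescoping series of multilinear interpolants, cut off near $E$. Each term obeys one estimate, valid at every point of $\R^n$. Constructions of this type appear in \cite{SS,Ty}, and medians are used as in \cite{HIT,HKT,Ch}. The use of (M4) to identify the trace comes from \cite{Ty,Ch}.

(3) The main new step is to regard the measures $2^{-k\theta}\fm_k$ as shadows of decreasing subsets of the single measure space $E\times(0,\infty)$. There, a shift of scales is a dilation of the second variable. One covering inequality carries estimates from $\R^n$ to this space, and its dual carries them back. The inequality is proved by the classical level-set argument for the Carleson embedding theorem, and the construction is related to the equivalence of Carleson and sparse families; see \cite{Ve,Ha}. Duality and the almost monotonicity of $2^{-k\theta}\fm_k$ are also used in \cite[Section~5.2]{Ch}.

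Beyond elementary measure theory, we use only the Fefferman--Stein inequality and the duality of mixed norms.

\medskip\noindent\textbf{Organization of the paper.}
\begin{itemize}
\item Section~\ref{s.prel} contains notation, the description of $A^s_{p,q}$ by local constants, and the trace lemma.
\item Sections~\ref{s.ext} and~\ref{s.leb} construct the extension and identify its trace.
\item Section~\ref{s.dir} contains the direct estimate.
\item Section~\ref{s.proofs} deduces Theorems~\ref{t.B} and~\ref{t.F}.
\item Section~\ref{s.lin}, on which nothing else depends, proves Theorem~\ref{t.lin}.
\end{itemize}

\section{Preliminaries}\label{s.prel}

Constants in $\lesssim$ and $\approx$ depend only on $n,d,s,p,q,\sigma,C_1,C_2,C_3$. All functions are Borel, and $\|\cdot\|_p$ is the norm of $L_p(\R^n)$. We write $\mathcal N_\sigma(\phi)$ for the functional in Theorem~\ref{t.B} if $A=B$, and for the one in Theorem~\ref{t.F} if $A=F$.

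\subsection{Sequences of functions}
Let $\mu$ be a measure and $h=\{h_k\}_{k\in\Z}$ a sequence of nonnegative functions. Missing terms of a sequence are taken to be zero. Put
\[
\|h\|_{X(\mu)}:=\|\{2^{ks}h_k\}\|_{\ell_q(L_p(\mu))}\ \text{ if }A=B,\qquad
\|h\|_{X(\mu)}:=\|\{2^{ks}h_k\}\|_{L_p(\mu,\ell_q)}\ \text{ if }A=F,
\]
and $X:=X(\Ln)$. With $\tau:=\min\{1,q\}$, the definition and Minkowski's inequality give
\begin{equation}\label{X}
\begin{gathered}
\|h_k\|_{L_p(\mu)}\le2^{-ks}\|h\|_{X(\mu)},\qquad \|\{h_{k+m}\}_k\|_{X(\mu)}=2^{-ms}\|h\|_{X(\mu)},\\
\Bigl\|\sum_mh^{(m)}\Bigr\|_{X(\mu)}^\tau\le\sum_m\|h^{(m)}\|_{X(\mu)}^\tau .
\end{gathered}
\end{equation}
Since $0<s<1$, the series $\sum_{m\in\Z}(\min\{1,2^m\}2^{-ms})^\tau$ converges. So \eqref{X} implies Hardy's inequality
\begin{equation}\label{hardy}
\Bigl\|\Bigl\{\sum_j\min\{1,2^{j-k}\}h_j\Bigr\}_{k\in\Z}\Bigr\|_X\lesssim\|h\|_X .
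\end{equation}

Let $\Av_kg(x)$ be the Lebesgue mean of $g$ over $Q_k(x)$. For a sequence $h$ on $\R^n$ put
\[
h_k^\flat(x):=\operatorname*{ess\,inf}_{Q_k(x)}h_k\le\Av_kh_k(x).
\]
The function $h_k^\flat$ is upper semicontinuous, hence Borel.

\subsection{Maximal function}
Let $1<P<\infty$ and $1\le R\le\infty$. We use two classical facts. First, the $L_P(\ell_R)$-norm of a nonnegative sequence $\{f_k\}$ is the supremum of $\int\sum_kf_kH_k$ over nonnegative $\{H_k\}$ in the unit ball of $L_{P'}(\ell_{R'})$ \cite{BP}. Second, if $R>1$, the Hardy--Littlewood maximal operator $M$, applied termwise, is bounded on $L_P(\R^n,\ell_R)$ \cite{FS}. Consequently, for any integers $l_k$,
\begin{equation}\label{stein}
\|\{\Av_{l_k}H_k\}\|_{L_P(\R^n,\ell_R)}\le C(n,P,R)\,\|\{H_k\}\|_{L_P(\R^n,\ell_R)},\qquad 1\le R\le\infty .
\end{equation}
The case $R=1$ is dual to the case $R=\infty$, because each $\Av_l$ is symmetric.

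\subsection{Regular sequences of measures}
Conditions (M1)--(M3) give, for $k,j\ge0$,
\begin{equation}\label{meas}
\begin{gathered}
\fm_k(4Q_k(x))\lesssim2^{-kd}\ \text{ for all }x,\qquad \fm_k(2Q_k(x))\gtrsim2^{-kd}\ \text{ if }Q_k(x)\cap E\ne\emptyset,\\
\fm_j\approx\fm_k\ \text{ if }|j-k|\le3 .
\end{gathered}
\end{equation}
For a function $u$ on $E$ and $k\ge0$ define
\[
S_ku(x):=\Bigl(2^{kd}\int_{4Q_k(x)}|u|^\sigma\,d\fm_k\Bigr)^{1/\sigma},\qquad x\in\R^n .
\]
H\"older's inequality and Fubini's theorem, with (M1) and \eqref{meas}, yield for $k\ge0$
\begin{align}
\|\Av_kg\|_{L_p(\fm_0)}&\lesssim2^{k\theta/p}\|g\|_p,\label{fub1}\\
\|S_ku\|_p&\lesssim2^{-k\theta/p}\|u\|_{L_p(\fm_k)}\qquad\text{if }\sigma\le p.\label{fub2}
\end{align}

\subsection{Besov and Lizorkin--Triebel spaces}\label{s.spaces}
Following \cite{KYZ}, we call nonnegative functions $\{g_k\}_{k\in\Z}$ a \emph{fractional gradient} of $f$ if there is a null set $N$ such that
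\[
|f(y)-f(z)|\le|y-z|^s(g_k(y)+g_k(z))\quad\text{whenever }y,z\notin N,\ \ 2^{-k-1}\le|y-z|<2^{-k}.
\]
The space $A^s_{p,q}$ is defined by the quasi-norm $\|f\|_p+\inf\|\{2^{-ks}g_k\}\|_X$, the infimum being taken over all fractional gradients. For its relation to other definitions, see \cite{KYZ,GKZ}.

\begin{Def}
Functions $e_k:\R^n\to[0,\infty]$, $k\in\Z$, form a \emph{majorant} of $f$ with \emph{centers} $c_k(x)\in\R$ if, for all $k\in\Z$ and $x\in\R^n$,
\[
|f(y)-c_k(x)|\le e_k(y)\qquad\text{for a.e. }y\in Q_k(x).
\]
\end{Def}

No measurability of $x\mapsto c_k(x)$ is required.

\begin{Lm}\label{l.maj}
We have $\|f\|_{A^s_{p,q}}\approx\|f\|_p+\inf\|e\|_X$, where $e$ ranges over the majorants of $f$.
\end{Lm}

\begin{proof}
Let $\{g_k\}$ be a fractional gradient of finite norm, and put $e_k:=\sum_{j\ge k-2}2^{-js}g_j$. By \eqref{X}, $\|e\|_X\lesssim\|\{2^{-ks}g_k\}\|_X$. Enlarge $N$ so that all $e_k$ are finite outside it. For $y,z\in Q_k(x)\setminus N$ we have $f(y)-e_k(y)\le f(z)+e_k(z)$. Hence
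\[
c_k(x):=\sup\{f(y)-e_k(y):y\in Q_k(x)\setminus N\}
\]
lies in every interval $[f(z)-e_k(z),f(z)+e_k(z)]$ with $z\in Q_k(x)\setminus N$. Thus $e$ is a majorant.

Conversely, let $e$ be a majorant. Discard the exceptional null sets of all $Q_k(x)$ with $x\in\mathbb Q^n$. Any two points with $|y-z|<2^{-k}$ lie in one such cube, so $|f(y)-f(z)|\le e_k(y)+e_k(z)$. Therefore $\{2^{(k+1)s}e_k\}$ is a fractional gradient.
\end{proof}

\subsection{Traces}

\begin{Lm}\label{l.trace}
Let $f\in L_p(\R^n)$ have a majorant $e$ with centers $c_k$ and $\|e\|_X<\infty$. Put $h_k:=e_{k-2}+e_{k-1}+e_k$. Then $\fm_0$-a.e.\ $y\in E$ has the following properties:
\begin{enumerate}
\item $\Tr f(y)$ exists, and $\fint_{Q(y,r)}|f-\Tr f(y)|\to0$ as $r\to0$;
\item $c_k(y)\to\Tr f(y)$ and $\Av_ke_k(y)\to0$ as $k\to\infty$;
\item $|\Tr f(y)-c_{k-2}(x)|\le\sum_{j\ge k}h_j^\flat(y)$ whenever $k\ge0$ and $y\in2Q_k(x)$.
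\end{enumerate}
Moreover, $\|\Tr f\|_{L_p(\fm_0)}\lesssim\|f\|_p+\|e\|_X$.
\end{Lm}

\begin{proof}
Let $i\in\{j-2,j-1\}$ and $Q_j(y)\subset Q_i(x)$. Comparing both centers with $f$ on $Q_j(y)$, we get
\begin{equation}\label{chain}
|c_j(y)-c_i(x)|\le h_j^\flat(y)\le\Av_jh_j(y).
\end{equation}
Put $W:=\sum_{k\ge0}\Av_kh_k$. By \eqref{fub1}, \eqref{X} and $s>\theta/p$,
\[
\|W\|_{L_p(\fm_0)}\lesssim\sum_{k\ge0}2^{-k(s-\theta/p)}\|e\|_X\lesssim\|e\|_X .
\]
Let $y\in E$ satisfy $W(y)<\infty$. Then $\Av_ke_k(y)\to0$, and by \eqref{chain} the centers $c_k(y)$ converge to some $c(y)$. Since
\[
\fint_{Q_k(y)}|f-c(y)|\le\Av_ke_k(y)+|c_k(y)-c(y)|\to0,
\]
(1) and (2) follow, with $\Tr f(y)=c(y)$. For (3), apply \eqref{chain} along $Q_{k-2}(x)\supset Q_k(y)\supset Q_{k+1}(y)\supset\cdots$.

Finally, $|c_0(y)|\le\Av_0|f|(y)+\Av_0e_0(y)$. So $|\Tr f(y)|\le\Av_0|f|(y)+W(y)$, and \eqref{fub1} gives the norm estimate.
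\end{proof}

\section{Extension operator}\label{s.ext}

In this section and the next, the only restriction on $\sigma$ is $\sigma\le p$. We first show how to sum Lipschitz pieces.

\begin{Lm}\label{l.sum}
Let $u_j$ and $U_j$, $j\ge1$, be functions on $\R^n$ with $\|U\|_X<\infty$. Suppose that
\begin{equation}\label{block}
|u_j(x)|\le U_j(x),\qquad|u_j(x)-u_j(y)|\le2^j|x-y|\,U_j(x)\qquad\text{for all }x\in\R^n,\ y\in Q_j(x).
\end{equation}
Then $f:=\sum_ju_j$ converges a.e., and $\|f\|_{A^s_{p,q}}\lesssim\|U\|_X$. Furthermore,
\[
e_k:=\sum_{j\ge1}\min\{1,2^{j-k}\}U_j\quad\text{is a majorant of $f$ with centers}\quad c_k(x):=\sum_{1\le j<k}u_j(x),
\]
and $\|e\|_X\lesssim\|U\|_X$.
\end{Lm}

\begin{proof}
The bound for $\|e\|_X$ is \eqref{hardy}. Since $\sum_j|u_j|\le e_0$, the series converges a.e., and $\|f\|_p\le\|e\|_X$. Let $y\in Q_k(x)$ be a point of convergence. Applying \eqref{block} at $y$, we obtain
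\[
|f(y)-c_k(x)|\le\sum_{j<k}|u_j(y)-u_j(x)|+\sum_{j\ge k}|u_j(y)|\le e_k(y).
\]
Lemma~\ref{l.maj} completes the proof.
\end{proof}

Let $\phi\in L_\sigma^{\loc}(\fm_0)$ satisfy $\mathcal N_\sigma(\phi)<\infty$. Put $\Phi_{-1}:=S_0\phi$. By \eqref{fub2},
\begin{equation}\label{Phi}
\|\{\Phi_k\}_{k\ge-1}\|_X\lesssim\mathcal N_\sigma(\phi).
\end{equation}

For each $z\in\R^n$ fix a nearest point $\tilde z\in E$. For $j\ge2$ and $z\in2^{-j}\Z^n$, let $a_{j,z}$ be the largest $\fm_j$-median of $\phi$ on $Q_j(\tilde z)$. If $\sigma\ge1$, we may take the $\fm_j$-means instead. In both cases
\begin{equation}\label{med}
|a_{j,z}-b|^\sigma\le2\fint_{Q_j(\tilde z)}|\phi-b|^\sigma\,d\fm_j\qquad\text{for all }b\in\R .
\end{equation}
For means this is Jensen's inequality. For medians, $|\phi-b|\ge|a_{j,z}-b|$ on at least half of the cube.

The integer translates of $\psi(x):=\prod_{i=1}^n(1-|x_i|)_+$ form a Lipschitz partition of unity. Set
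\[
P_1:=0,\qquad P_j(x):=\sum_{z\in2^{-j}\Z^n}a_{j,z}\,\psi(2^j(x-z))\quad(j\ge2).
\]
Let $\eta_j(x):=\min\{1,(2-2^{j+1}\dist(x,E))_+\}$. This function is $2^{j+1}$-Lipschitz, equals $1$ where $\dist(x,E)\le2^{-j-1}$, and vanishes where $\dist(x,E)\ge2^{-j}$. Define
\begin{equation}\label{ext}
\Ext\phi:=\sum_{j\ge1}u_j,\qquad u_j:=\eta_j\,(P_{j+1}-P_j).
\end{equation}
We write $\Ext_{\med}$ or $\Ext_{\av}$ according as medians or means are used. Neither operator depends on $\sigma$, and $\Ext_{\av}$ is linear.

\begin{Lm}\label{l.loc}
Let $j\ge1$ and $\dist(x,E)\le2^{1-j}$. There is $b\in\R$, the same for medians and for means, such that for $i\in\{j,j+1\}$ and $y\in Q_j(x)$
\begin{gather}
\int_{8Q_j(x)}|\phi-b|^\sigma\,d\fm_i\lesssim2^{-jd}\,\Phi_{j-2}(x)^\sigma,\label{loc1}\\
|P_i(y)-b|\lesssim\Phi_{j-2}(x),\qquad|P_i(y)-P_i(x)|\lesssim2^j|x-y|\,\Phi_{j-2}(x).\label{loc2}
\end{gather}
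\end{Lm}

\begin{proof}
For $j=1$ take $b=0$, and note that $8Q_1(x)=4Q_0(x)$. For $j\ge2$, the cube $Q_{j-2}(x)$ meets $E$ and $8Q_j(x)=2Q_{j-2}(x)$. Let $b$ attain the infimum defining $\Phi_{j-2}(x)$. In both cases \eqref{loc1} follows from \eqref{meas}.

Estimate \eqref{loc2} is trivial for $i=1$, so let $i\ge2$. If $\psi(2^i(\cdot-z))$ does not vanish identically on $Q_j(x)$, then $|z-x|\le2\cdot2^{-j}$. Hence $|\tilde z-z|\le4\cdot2^{-j}$ and $Q_i(\tilde z)\subset8Q_j(x)$. Now \eqref{med}, (M2) and \eqref{loc1} give $|a_{i,z}-b|\lesssim\Phi_{j-2}(x)$. There are boundedly many such nodes $z$, and
\[
P_i-b=\sum_z(a_{i,z}-b)\,\psi(2^i(\cdot-z)).
\]
This proves \eqref{loc2}.
\end{proof}

\begin{Th}\label{t.ext}
If $\sigma\le p$ and $\mathcal N_\sigma(\phi)<\infty$, then $\|\Ext\phi\|_{A^s_{p,q}}\lesssim\mathcal N_\sigma(\phi)$.
\end{Th}

\begin{proof}
The functions $u_j$ in \eqref{ext} satisfy \eqref{block} with $U_j:=C\Phi_{j-2}$, for a suitable $C\ge1$. Indeed, if $\dist(x,E)\le2^{1-j}$, this follows from \eqref{loc2}. Otherwise $u_j=0$ on $Q_j(x)$. It remains to apply Lemma~\ref{l.sum} and \eqref{Phi}.
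\end{proof}

\section{Lebesgue points and the right inverse property}\label{s.leb}

This is the only place where (M4) is needed.

\begin{Th}\label{t.inv}
If $\sigma\le p$ and $\mathcal N_\sigma(\phi)<\infty$, then $\Tr\Ext\phi=\phi$ holds $\fm_0$-a.e.
\end{Th}

\begin{proof}
Put $g:=\Tr\Ext\phi$. Let $e_k$ and $c_k$ be given by Lemma~\ref{l.sum}, so that $\Phi_{k-2}\le e_k$ for $k\ge1$. On $E$ all $\eta_j$ equal $1$, and hence $c_k=P_k$ there.

Let $x\in E$ and $k\ge2$. For any $y\in Q_k(x)$, Lemma~\ref{l.loc} applies at the point $y$ with $j=k$. Since $x\in Q_k(y)$ and $Q_k(x)\subset8Q_k(y)$, it gives, together with (M2),
\[
\Bigl(\fint_{Q_k(x)}|\phi-P_k(x)|^\sigma\,d\fm_k\Bigr)^{1/\sigma}\lesssim\Phi_{k-2}(y)\le e_k(y).
\]
Averaging over $y$, we may replace the right-hand side by $\Av_ke_k(x)$. By Lemma~\ref{l.trace}(2), it follows that
\begin{equation}\label{leb}
\lim_{k\to\infty}\fint_{Q_k(x)}|\phi-g(x)|^\sigma\,d\fm_k=0\qquad\text{for $\fm_0$-a.e. }x\in E .
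\end{equation}

Let $I$ be a closed interval with rational endpoints, and put $G:=\{x\in E:\phi(x)\in I\}$. The mean in \eqref{leb} is at least
\[
\dist(g(x),I)^\sigma\,\frac{\fm_k(G\cap Q_k(x))}{\fm_k(Q_k(x))}.
\]
So (M4) forces $g(x)\in I$ for $\fm_0$-a.e.\ $x\in G$. There are countably many such intervals, and therefore $g=\phi$ holds $\fm_0$-a.e.
\end{proof}

\section{The direct trace theorem}\label{s.dir}

Call $\sigma\in(0,\infty)$ \emph{admissible} if $\sigma\le p$ in the case $A=B$, and if $\sigma<p$ and $\sigma\le q$ in the case $A=F$.

\subsection{One measure for all scales}
For $k\ge0$ put $w_k:=\sup_{l\ge k}2^{-l\theta}\gamma_l$. Then $w_{k+1}\le w_k$. By (M3), $\fm_0$-a.e.\ we have
\begin{equation}\label{w}
2^{-k\theta}\gamma_k\le w_k\le C_32^{-k\theta}\gamma_k,\qquad w_k\le C_3^22^{m\theta}w_{k+m}\quad(m\ge0).
\end{equation}
Equip $E\times(0,\infty)$ with the measure $\mu:=\fm_0\otimes\mathcal L^1$, and consider the decreasing sets
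\[
\Omega_k:=\{(y,t):0<t<w_k(y)\}.
\]
Functions on $E$ are regarded as functions of $(y,t)$ that do not depend on $t$. For such a function $u\ge0$,
\begin{equation}\label{shadow}
\int_{\Omega_k}u\,d\mu=\int_Eu\,w_k\,d\fm_0\approx2^{-k\theta}\int_Eu\,d\fm_k .
\end{equation}
For a sequence $u=\{u_k\}_{k\ge0}$ of nonnegative functions on $E$, define
\[
\|u\|_Y:=\|\{\chi_{\Omega_k}u_k\}_{k\ge0}\|_{X(\mu)}.
\]
The next three lemmas take us from $X$ to $Y$, from $Y$ to itself, and from $Y$ back to $X$.

\begin{Lm}\label{l.in}
Let $h_k\ge0$, $k\ge0$, be functions on $\R^n$, and let $R\in(0,\infty]$. For all $\lambda>0$,
\begin{equation}\label{distr}
\mu\bigl(\bigl\{\|\{\chi_{\Omega_k}h_k^\flat\}\|_{\ell_R}>\lambda\bigr\}\bigr)\lesssim\Ln\bigl(\bigl\{\|\{h_k\}\|_{\ell_R}>\lambda\bigr\}\bigr).
\end{equation}
In particular, $\|\{h_k^\flat\}_{k\ge0}\|_Y\lesssim\|h\|_X$.
\end{Lm}

\begin{proof}
Put $G:=\|\{h_k\}\|_{\ell_R}$. Consider the half-open dyadic cubes of side at most $1$ on which $G>\lambda$ a.e. Let $\mathcal D$ be the family of the maximal ones; they are pairwise disjoint. Denote the side of $D\in\mathcal D$ by $2^{-k(D)}$.

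Let $(y,t)$ lie in the set on the left of \eqref{distr}. There is $N$ such that $(y,t)\in\Omega_N$ and $\|\{h_k^\flat(y)\}_{k\le N}\|_{\ell_R}>\lambda$. For $k\le N$ we have $Q_N(y)\subset Q_k(y)$, so $h_k\ge h_k^\flat(y)$ a.e.\ on $Q_N(y)$. Thus $G>\lambda$ a.e.\ on $Q_N(y)$, and in particular on the dyadic cube of side $2^{-N}$ containing $y$. Hence $y\in D$ for some $D\in\mathcal D$ with $k(D)\le N$, and $(y,t)\in\Omega_{k(D)}$.

By \eqref{shadow} and (M1), the left-hand side of \eqref{distr} is therefore at most
\[
\sum_{D\in\mathcal D}\int_Dw_{k(D)}\,d\fm_0\lesssim\sum_{D\in\mathcal D}2^{-k(D)\theta}\,2^{-k(D)d}=\sum_{D\in\mathcal D}\Ln(D)\le\Ln(\{G>\lambda\}).
\]
For the last assertion, apply \eqref{distr} with $R=q$ to $\{2^{ks}h_k\}$ if $A=F$, and to one term at a time if $A=B$.
\end{proof}

\begin{Lm}\label{l.hardy}
We have $\|\{\sum_{j\ge k}u_j\}_{k\ge0}\|_Y\lesssim\|u\|_Y$.
\end{Lm}

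\begin{proof}
Let $m\ge0$ and $K:=C_3^22^{m\theta}$. By \eqref{w}, $\chi_{\Omega_k}(y,t)\le\chi_{\Omega_{k+m}}(y,t/K)$ for $\mu$-a.e.\ $(y,t)$. The substitution $t\mapsto t/K$ multiplies the $X(\mu)$-norm by $K^{1/p}$. With \eqref{X}, this gives
\[
\|\{u_{k+m}\}_{k\ge0}\|_Y\lesssim2^{-m(s-\theta/p)}\|u\|_Y .
\]
Raise this to the power $\tau$ and sum over $m$.
\end{proof}

\begin{Lm}\label{l.out}
If $\sigma$ is admissible, then $\|\{S_ku_k\}_{k\ge0}\|_X\lesssim\|u\|_Y$.
\end{Lm}

\begin{proof}
If $A=B$, then \eqref{fub2} and \eqref{shadow} give $\|S_ku_k\|_p\lesssim\|\chi_{\Omega_k}u_k\|_{L_p(\mu)}$, which suffices.

Let $A=F$. Put $P:=p/\sigma\in(1,\infty)$, $R:=q/\sigma\in[1,\infty]$ and $v_k:=(2^{ks}u_k)^\sigma$. We estimate the $L_P(\R^n,\ell_R)$-norm of $\{(2^{ks}S_ku_k)^\sigma\}$ by duality. Let $\{H_k\}$ be a nonnegative sequence in the unit ball of $L_{P'}(\R^n,\ell_{R'})$, and put $h_k:=\Av_{k-3}H_k$. If $z\in Q_k(y)$, then $Q_{k-2}(y)\subset Q_{k-3}(z)$. So $\Av_{k-2}H_k\le2^nh_k^\flat$.

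By Fubini's theorem, \eqref{shadow} and H\"older's inequality,
\begin{align*}
\sum_k\int_{\R^n}H_k\,(2^{ks}S_ku_k)^\sigma\,dx
&\approx\sum_k2^{-k\theta}\int_Ev_k\,\Av_{k-2}H_k\,d\fm_k\lesssim\int\sum_k\chi_{\Omega_k}v_kh_k^\flat\,d\mu\\
&\le\|\{\chi_{\Omega_k}v_k\}\|_{L_P(\mu,\ell_R)}\,\|\{\chi_{\Omega_k}h_k^\flat\}\|_{L_{P'}(\mu,\ell_{R'})}.
\end{align*}
The first factor equals $\|u\|_Y^\sigma$. By \eqref{distr} and \eqref{stein}, the second is $\lesssim\|\{h_k\}\|_{L_{P'}(\R^n,\ell_{R'})}\lesssim1$.
\end{proof}

\subsection{The trace estimate}

\begin{Th}\label{t.dir}
If $\sigma$ is admissible, then $\mathcal N_\sigma(\Tr f)\lesssim\|f\|_{A^s_{p,q}}$ for all $f\in A^s_{p,q}$.
\end{Th}

\begin{proof}
By Lemma~\ref{l.maj}, choose a majorant $e$ with $\|e\|_X\lesssim\|f\|_{A^s_{p,q}}$. Let $h$ be as in Lemma~\ref{l.trace}, so that $\|h\|_X\lesssim\|e\|_X$. That lemma gives the required bound for the $L_p(\fm_0)$-norm of $\phi:=\Tr f$.

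Take $b=c_{k-2}(x)$ in the definition of $\Phi_k(x)$. By Lemma~\ref{l.trace}(3) and \eqref{meas},
\begin{equation}\label{point}
\Phi_k\lesssim S_k\Bigl(\sum_{j\ge k}h_j^\flat\Bigr),\qquad k\ge0 .
\end{equation}
Lemmas~\ref{l.out}, \ref{l.hardy} and~\ref{l.in}, in this order, now yield
\[
\|\{\Phi_k\}_{k\ge0}\|_X\lesssim\Bigl\|\Bigl\{\sum_{j\ge k}h_j^\flat\Bigr\}_{k\ge0}\Bigr\|_Y\lesssim\|\{h_k^\flat\}_{k\ge0}\|_Y\lesssim\|h\|_X\lesssim\|f\|_{A^s_{p,q}}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s.proofs}

\begin{proof}[Proof of Theorems~\ref{t.B} and~\ref{t.F}]
Let $\sigma$ be admissible. If $\phi$ is a trace, then $\mathcal N_\sigma(\phi)\lesssim\|\phi\|_{A^s_{p,q}|_E^{\fm_0}}$ by Theorem~\ref{t.dir}. Conversely, let $\mathcal N_\sigma(\phi)<\infty$. By Theorems~\ref{t.ext} and~\ref{t.inv}, $\phi$ is the trace of $\Ext_{\med}\phi$, and
\[
\|\phi\|_{A^s_{p,q}|_E^{\fm_0}}\le\|\Ext_{\med}\phi\|_{A^s_{p,q}}\lesssim\mathcal N_\sigma(\phi).
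\]
This proves the description of the trace space and the equivalence of quasi-norms. It also shows that $\Ext_{\med}$ is a bounded extension operator.

If $A=B$, or if $A=F$ with $p>1$ and $q\ge1$, then $\sigma=1$ is admissible. With this $\sigma$, the same argument applies to the linear operator $\Ext_{\av}$.
\end{proof}

\section{Linear extension for the remaining parameters}\label{s.lin}

Let $A=F$. We show that $\Ext_{\av}$ is bounded for all parameters in \eqref{par}. For sets with the measure density condition, it is noted in \cite{HIT} that means give a linear extension with no restriction on $q$. Our argument is that $\Ext_{\av}-\Ext_{\med}$ is a sum of pieces with almost disjoint supports, so that its norm does not depend on $q$.

Throughout this section, $\Phi_k$ and $S_k$ are formed with $\sigma=1$, and $\Phi^*:=\sup_{k\ge-1}2^{ks}\Phi_k$.

\begin{Lm}\label{l.end}
If $f\in F^s_{p,\infty}$ and $\phi=\Tr f$, then $\|\Phi^*\|_p\lesssim\|f\|_{F^s_{p,\infty}}$.
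\end{Lm}

\begin{proof}
The term $\Phi_{-1}$ is controlled by \eqref{fub2} and Lemma~\ref{l.trace}. For $p>1$ the rest is Theorem~\ref{t.dir} with $q=\infty$. So let $p=1$, in which case $\theta<s$. Choose $r\in(0,1)$ with $\beta:=\theta+n(1/r-1)<s$.

Take $h$ as in the proof of Theorem~\ref{t.dir}, with $q=\infty$; estimate \eqref{point} holds for every $\sigma$. Put $G:=\sup_j2^{js}h_j$. Fix $x\in\R^n$, $k\ge0$ and $j=k+m$ with $m\ge0$, and let $V:=M[G^r](x)$. For $y\in4Q_k(x)$ we have $Q_j(y)\subset5Q_k(x)$. Hence
\[
(2^{js}h_j^\flat(y))^r\le\Av_j(G^r)(y)\lesssim2^{mn}V,\qquad
2^{kd}\int_{4Q_k(x)}\Av_j(G^r)\,d\fm_k\lesssim2^{m\theta}V,
\]
where the second bound follows from Fubini's theorem and (M1). Combining the two gives
\[
2^{js}S_kh_j^\flat(x)\lesssim(2^{mn}V)^{1/r-1}\,2^{m\theta}V=2^{m\beta}V^{1/r}.
\]
By \eqref{point}, $2^{ks}\Phi_k(x)\lesssim\sum_{m\ge0}2^{-m(s-\beta)}V^{1/r}\lesssim M[G^r](x)^{1/r}$. Since $M$ is bounded on $L_{1/r}(\R^n)$, the $L_1$-norm of the right-hand side is $\lesssim\|G\|_1\lesssim\|f\|_{F^s_{1,\infty}}$.
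\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lin}]
Let $\phi=\Tr f$ with $f\in F^s_{p,q}\subset F^s_{p,\infty}$. By Lemmas~\ref{l.trace} and~\ref{l.end}, Theorems~\ref{t.ext} and~\ref{t.inv} apply with $q=\infty$ and $\sigma=1$. So $\Ext_{\av}\phi$ is well defined and has trace $\phi$. By Section~\ref{s.proofs}, $\|\Ext_{\med}\phi\|_{F^s_{p,q}}\lesssim\|f\|_{F^s_{p,q}}$. It remains to estimate $v:=\Ext_{\av}\phi-\Ext_{\med}\phi$.

Let $\Delta_j$ be the difference of the two versions of $P_j$. Since $\Delta_1=0$, summation by parts gives
\[
\sum_{j=1}^N\eta_j(\Delta_{j+1}-\Delta_j)=\sum_{j=1}^{N-1}v_j+\eta_N\Delta_{N+1},\qquad v_j:=(\eta_j-\eta_{j+1})\Delta_{j+1}.
\]
Lemma~\ref{l.loc} with $\sigma=1$ applies to both versions, with the same $b$. In particular, $|\eta_N\Delta_{N+1}|\lesssim2^{-Ns}\Phi^*\to0$ a.e. Thus $v=\sum_jv_j$ a.e.

The function $v_j$ is supported where $2^{-j-2}\le\dist(\cdot,E)\le2^{-j}$. So it vanishes on $Q_{j+3}(x)$ unless $x$ belongs to
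\[
L_j:=\{x:2^{-j-3}\le\dist(x,E)\le2^{1-j}\}.
\]
By \eqref{loc2}, the functions $u_{j+3}:=v_j$ therefore satisfy \eqref{block} with $U_{j+3}:=C\Phi_{j-2}\chi_{L_j}$. Each point lies in at most five of the sets $L_j$, so $\|U\|_X\lesssim\|\Phi^*\|_p$ for every $q$. Lemmas~\ref{l.sum} and~\ref{l.end} give $\|v\|_{F^s_{p,q}}\lesssim\|f\|_{F^s_{p,q}}$. Taking the infimum over all $f$ with trace $\phi$ completes the proof.
\end{proof}

\end{document}
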